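# Complete memory in adiabatic evolution to symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the oscillator $\ddot x+x=a(t)x^2$, whose potential becomes symmetric as $a$ decreases to zero. Huveneers and Verhulst constructed an adiabatic invariant for it outside an exponentially thin layer, and concluded that an ensemble keeps an $O(\epsilon)$ trace of its asymmetric past. We prove that the memory is complete. At any time, however late, the level curves of the corresponding exact invariant near the origin determine the whole preceding history of $a$. For slow, square integrable decay, the energy at $t=\infty$, known on an arbitrarily small set of initial values open in the unperturbed potential well, determines $a$ on $[0,\infty)$. The function $a$ is smooth but need not be analytic, and no limit $\epsilon\to0$ is taken. We also show that the action is conserved to $O(\epsilon|\log\epsilon|)$ for all time on the entire closed homoclinic loop.

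## 1 Introduction

A galaxy that looks symmetric today was presumably not born so, and one may hope to read some of its history from the present motion of its stars. Huveneers and Verhulst [1] reduced this question to the model

$$\ddot x+x=a(t)x^2,\qquad H=\tfrac12\dot x^2+U(x,t),\qquad U=\tfrac12x^2-\tfrac13a(t)x^3. \tag{1}$$

In [1] the coefficient is a decaying function of $\epsilon t$. We absorb $\epsilon$ into $a$ and assume, unless stated otherwise, that

$$a\in C^\infty[0,\infty),\qquad a>0,\qquad \dot a\le0,\qquad a(0)=1,\qquad \lim_{t\to\infty}a(t)=0. \tag{2}$$

The rate of evolution is $\beta=-\dot a/a$, which equals $\epsilon$ when $a=e^{-\epsilon t}$.

The unperturbed system, with $a\equiv1$, has a centre at the origin and a saddle at $(1,0)$. Let $H_0$ be its Hamiltonian, and put

$$L_h=\{H_0\le h,\ x\le1\}\quad(0\le h\le\tfrac16),\qquad L=L_{1/6}.$$

Thus $L$ is the closed region bounded by the homoclinic orbit. We write $\Phi_T$ for the flow map of (1) from time $0$ to time $T$. The *stable region* $S$ is the set of initial values of the solutions that are bounded for $t\ge0$.

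Two principal conclusions were reached in [1]. The first is that there is an adiabatic invariant for all time, outside an exponentially thin layer along the homoclinic orbit. It is the initial energy, expressed through the averaged equation in terms of the present state. The second is that its level curves keep an $O(\epsilon)$ asymmetry. This effect has the same order as the averaging error, and it does not tell us how much of the past is retained. We shall show that all of it is.

In section 2 we describe a branch of the boundary of $S$ and introduce the final energy $E_\infty=\lim_{t\to\infty}H$. In section 3 we prove an adiabatic estimate on all of $L$, with no layer excluded. Section 4 contains the main step: a curve of phase points that extends to infinity determines $a$ on a short interval of time. The proof uses complex initial values, but time stays real.

Section 5 gives the main results. For every $T>0$, the function $a$ on $[0,T]$ is determined by the set $\Phi_T(L)$, and also by the level curves of $H_0\circ\Phi_T^{-1}$ near the origin (Conclusion 3). If $\beta\le\frac13$, then $a$ on $[0,\infty)$ is determined by $S$. If moreover $\int a^2dt<\infty$, it is determined by $E_\infty$ on any open part of $L$ (Conclusion 4).

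Later work on evolution to symmetry, by Verhulst and Huveneers [2] and Verhulst [3], treats two degrees of freedom. It finds traces of the past by averaging and does not address the recovery of $a$. Averaging across a separatrix was justified for general systems by Neishtadt [4], with error $O(\epsilon|\log\epsilon|)$, on the timescale $1/\epsilon$ and outside a small set of initial values. Section 3 concerns a much more special situation, in which these two restrictions can be removed.

For partial differential equations, coefficients of nonlinear terms have been recovered from boundary data in dimension at least two [5, 6] and from scattering data [7]. Those proofs use an infinite-dimensional family of solutions of the linearized equation. For (1) this family has dimension two, so each order of linearization gives only finitely many numbers. We know of no earlier uniqueness theorem for (1).

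We finally note two borrowed ideas. The coordinates of section 4.1 and the logarithm that appears in them are classical in the theory of the first Painlevé equation; see [8, 9, 10]. The strategy of recovering a coefficient on a short interval from data near infinity, and then advancing, is familiar from inverse spectral theory, as in Simon [11].

## 2 A branch of the boundary of the stable region

Following [1] we scale by $a$, but we scale the velocity too. The variables $y=ax$, $p=a\dot x$ satisfy

$$\dot y=p-\beta y,\qquad \dot p=-y+y^2-\beta p. \tag{3}$$

### 2.1 Escape and trapping

To discuss escape we only need $a$ to be smooth and positive. Since $\ddot x\ge-1/(4a)$, a solution that ceases to exist at a finite time tends to $+\infty$, eventually monotonically, with $|\dot x|\to\infty$. We say that it blows up.

If $a\ge c>0$, then $X=cx$ satisfies $\ddot X\ge\frac12X^2$ for $X\ge2$. Starting from $X_0\ge2$ with $\dot X\ge0$ we get $\dot X^2\ge\frac13(X^3-X_0^3)$, so blow-up occurs within a time $O(X_0^{-1/2})$. Hence there is a number $R(l)$, depending only on $l>0$, with this property:

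**(E)** *If $a\ge c>0$ on $[t_0,t_0+l]$, $cx(t_0)\ge R(l)$ and $\dot x(t_0)\ge0$, then $x$ blows up before $t_0+l$. The same holds backward in time if $\dot x(t_0)\le0$.*

In particular, blowing up strictly before a given time is an open condition on the initial values.

For trapping we assume (2) and use an argument of Sonin–Pólya type. Let $0<\xi\le1/a(t_0)$. As long as $x\le\xi$,

$$\frac{d}{dt}\bigl(H-U(\xi,t)\bigr)=-\tfrac13\dot a\,(x^3-\xi^3)\le0 .$$

If $x<\xi$ and $H<U(\xi,t_0)$ at $t_0$, the solution therefore never reaches $\xi$, since there $H\ge U(\xi,t)$. It obeys $|x|,|\dot x|\le\xi$. By continuous dependence we can pass to non-strict inequalities:

**(T)** *If $x\le\xi$ and $H\le U(\xi,t)$ at $t=t_0$, then both inequalities hold for all $t\ge t_0$, and the solution is bounded.*

The choice $\xi=1/a(t_0)$ shows that a solution is bounded as soon as $(y,p)\in L$. Thus $L\subset S$. It also shows that a solution is bounded if $x>0$, $\dot x=0$ and $\ddot x\le0$ at some time.

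### 2.2 The critical solutions

For the rest of section 2 let $\beta\le\frac13$. We call a solution *critical from $t_0$* if it exists on $[t_0,\infty)$ and has $y>\frac23$ there. We need three observations.

(a) If a solution exists on $[t_0,\infty)$ and is positive, then $y$ is bounded. Indeed, (E) gives $y<e^{1/3}R(1)$ when $\dot x\ge0$, and $y$ decreases when $\dot x<0$.

(b) Suppose that $y=\frac23$ and $\dot y\le0$ at some time, so that $p\le\frac29$. If $p\ge0$, then $H_0(y,p)\le\frac4{27}<\frac16$, so $x$ is bounded and $y\to0$. If $p<0$, then $x$ is decreasing and concave until it reaches zero. In both cases $y$ later drops below $\frac12$.

(c) Let $x_1,x_2$ have the same position at $t_0$, with $x_2$ having the larger velocity. Then $z=x_2-x_1$ satisfies $\ddot z=(y_1+y_2-1)z$. As long as both solutions exist and $y_1\ge\frac23$, this gives $z\ge c\sinh((t-t_0)/\sqrt3)$ with $c>0$.

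Fix a position $x(t_0)=\xi>2/(3a(t_0))$ and vary the initial velocity. The velocities for which $y$ drops below $\frac23$ form an open set, which contains all large negative values. The velocities for which $x$ blows up, with $y>\frac23$ throughout, form a disjoint set. By (E) and the lower bound on $\ddot x$, this second set is also open and contains all large positive values.

Some velocity therefore belongs to neither set. By (b) its solution cannot touch $y=\frac23$, so it is critical. Every larger velocity leads to blow-up. Otherwise (c) and $a(t)\ge a(t_0)e^{-(t-t_0)/3}$ would make $y$ unbounded, contrary to (a). So there is exactly one critical velocity, which we call $P_{t_0}(\xi)$.

Along a critical solution, $q=2y-1$ is bounded and $q\ge\frac13$. A neighbouring solution $x+z$ satisfies $\ddot z-qz=az^2$. By the maximum principle, $z\mapsto(\ddot z-qz,\ z(t_0))$ is an isomorphism from $C_b^2[t_0,\infty)$ onto $C_b[t_0,\infty)\times\mathbb R$. The implicit function theorem gives small solutions $z$ that depend analytically on $z(t_0)$. They keep $y>\frac12$, so by (b) they are critical. Hence $P_{t_0}$ is real analytic.

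The derivative $\eta=\partial x/\partial\xi$ is a bounded solution of $\ddot\eta=q\eta$ with $\eta(t_0)=1$. Since $\eta^2$ is strictly convex and bounded, it is strictly decreasing, and

$$\eta>0,\qquad\dot\eta<0\qquad(t\ge t_0). \tag{4}$$

Now take a velocity below $P_{t_0}(\xi)$. Suppose that its solution has $y>\frac23$ on some interval $[t_0,t_1]$, possibly a single point, and that $\dot x(t_1)>0$. By (c) it cannot blow up while $y>\frac23$. As it is not critical, it first reaches $y=\frac23$ at some time $t_2>t_1$. If $\dot x(t_2)\ge0$, it is bounded by (b). Otherwise $x$ has a positive local maximum in $(t_1,t_2)$, and it is bounded by (T).

This argument applies to every velocity in $(0,P_{t_0}(\xi))$. It also applies to every velocity slightly below $P_{t_0}(\xi)$, because the critical solution tends to infinity and so has $\dot x>0$ at some time. Writing $P=P_0$, we have found

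$$P(\xi)=\sup\{\dot x:(\xi,\dot x)\in S\}\qquad(\xi>\tfrac23). \tag{5}$$

For $\frac23<\xi<1$ the point $(\xi,0)$ is interior to $L$. Hence $P(\xi)>0$ and $\{\xi\}\times[0,P(\xi))\subset S$. We call the graph of $P$ the *critical curve*.

### 2.3 The final energy

On a bounded solution $\dot H=O(|\dot a|)$, so $E_\infty=\lim H$ exists on all of $S$. Assume now that $\int_0^\infty a^2dt<\infty$, and put

$$Y=\bigl(e^{it}(x+i\dot x),\ e^{-it}(x-i\dot x)\bigr).$$

Then $\dot Y=iax^2(e^{it},-e^{-it})$. Expressed in $Y$, the factor multiplying $a$ contains only the harmonics $e^{\pm it}$ and $e^{\pm3it}$. Therefore $\dot Y=a\,\partial_tB(t,Y)$, with $B$ periodic in $t$ and quadratic in $Y$, and

$$\frac d{dt}(Y-aB)=-\dot aB-a^2(\partial_YB)(\partial_tB).$$

For bounded $Y$ the right-hand side is $O(|\dot a|+a^2)$, which is integrable. So for every $\rho$ there is a time $t_\rho$ with the following property. All complex solutions with $|Y|\le\rho$ at some time $t\ge t_\rho$ exist on $[t_\rho,\infty)$, satisfy $|Y|\le\rho+1$ there, and converge uniformly as $t\to\infty$.

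It follows that $S$ is open and that $E_\infty=\frac12Y_1(\infty)Y_2(\infty)$ is real analytic on $S$. It also follows that

$$E_\infty(\xi,\dot x)\to\infty\qquad\text{as }\dot x\uparrow P(\xi). \tag{6}$$

For otherwise a sequence of solutions tending to the critical one would be uniformly bounded on a common interval $[t_\rho,\infty)$, whereas the critical solution is unbounded.

## 3 Averaging up to the homoclinic orbit

In this section we assume

$$\beta\le\epsilon\le\tfrac13,\qquad\int_0^\infty a|\dot\beta|\,dt\le\epsilon . \tag{7}$$

This holds for $e^{-\epsilon t}$. With $\epsilon$ replaced by a constant multiple, it holds for $(1+\epsilon t)^{-n}$, $n>0$. It holds in the same sense for every integrable decreasing function of $\epsilon t$ that satisfies the bounds on $a'/a$ and $a''/a$ imposed in [1]. All constants in this section are absolute.

### 3.1 Calculation of the corrected action

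Let $A(h)$ be the area of $L_h$, so that $A'(h)$ is the unperturbed period, and put $\kappa=\frac16-h$. The function $A$ is analytic on $[0,\frac16)$, with $A=2\pi h+O(h^2)$ and $A(\frac16)=\frac65$. The expression of the period as a complete elliptic integral [1] gives

$$A'=\log(1/\kappa)+O(1),\qquad A''=O(1/\kappa).$$

Along a solution starting in $L$ we put $h=H_0(y,p)=a^2H$. The area enclosed by the instantaneous orbit is $J=a^{-2}A(h)$, and $J\to2\pi E_\infty$. From (T) with $\xi=1$ we have $h\le\frac12a^2-\frac13a^3$, and so

$$h\le\tfrac12a^2,\qquad\kappa\ge\tfrac16(1-a)^2. \tag{8}$$

Let $Z=y\partial_y+p\partial_p$ and $D=Zh=p^2+y^2(1-y)$. Note that $D\ge0$ on $L$. By (3),

$$\dot\kappa=\beta D\ge0,\qquad \dot J=\beta a^{-2}g,\qquad g=2A-A'D .$$

Let $\theta$ be the time along an unperturbed orbit, measured from its left turning point, and define

$$\Sigma=\int_0^\theta D\,d\theta,\qquad \chi=2A\theta-A'\Sigma .$$

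Since $D\,d\theta=p\,dy-y\,dp$ along the orbit, $\Sigma$ increases by $2A$ in one period. Thus $\chi$ is single-valued, and $\partial_\theta\chi=g$. Consequently

$$\frac d{dt}\bigl(J-\beta a^{-2}\chi\bigr)=a^{-2}\bigl(\beta^2Z\chi-(\dot\beta+2\beta^2)\chi\bigr). \tag{9}$$

The coordinates $(h,\theta)$ preserve area. The field $Z$ has divergence $2$ and is tangent to the line $\theta=0$. This gives $Z\theta=2\theta-\partial_h\Sigma$, and hence

$$Z\chi=2A\,Z\theta-A''\Sigma D .$$

We estimate this for $h\ge\frac1{12}$ and $|\theta|\le\frac12A'$. By area preservation $|\nabla\theta|=|\partial_h(y,p)|$. The derivative $\partial_hy$ solves $\partial_\theta^2\eta=(2y-1)\eta$ with bounded data at $\theta=0$. We have $|2y-1|\le1$ except during the bounded time spent in $y<0$. Therefore $|\nabla\theta|\le Ce^{A'/2}\le C\kappa^{-1/2}$.

Near the origin, $\chi$ is smooth in polar coordinates and, like $g$, vanishes to third order in the radius. So throughout the interior of $L$,

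$$|\chi|\le Ch^{3/2}|\log\kappa|,\qquad|Z\chi|\le Ch^{3/2}\bigl(\kappa^{-1/2}+D/\kappa\bigr). \tag{10}$$

### 3.2 Validity for all time

Suppose that $\kappa(t_1)=\kappa_1>0$, and integrate (9) from $t_1$. By (8) we have $a^{-2}h^{3/2}\le a$, and $\int a\beta\,dt\le1$. The terms containing $\chi$ therefore contribute $O(\epsilon|\log\kappa_1|)$. So do the two parts of $Z\chi$, because

$$\int_{t_1}^\infty\frac{a\beta^2}{\sqrt\kappa}\,dt\le\epsilon\int_0^1\frac{da}{\max\bigl(\sqrt{\kappa_1},\,(1-a)/\sqrt6\bigr)},\qquad
\int_{t_1}^\infty\frac{\beta^2D}{\kappa}\,dt\le\epsilon\int_{\kappa_1}^{1/6}\frac{d\kappa}\kappa .$$

Hence $|J(t)-J(t_1)|\le C\epsilon|\log\kappa_1|$ for all $t\ge t_1$.

The layer near the homoclinic orbit needs no averaging. As long as $\kappa\le\epsilon^2$, the bound (8) gives $1-a\le\sqrt6\,\epsilon$. So $J=\frac65+O(\epsilon)$ during this stage, however long it lasts. We may therefore take $\kappa_1=\max(\kappa(0),\epsilon^2)$, and we obtain:

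**Conclusion 1.** *Under (2) and (7), every solution starting in the closed region $L$, with energy $h_0$, satisfies*

$$|J(t)-J(0)|\le C\epsilon\,\bigl|\log(\epsilon+\tfrac16-h_0)\bigr|\le C\epsilon|\log\epsilon|\qquad\text{for all }t\ge0 .$$

*The same bound holds for $|2\pi E_\infty-A(h_0)|$.*

The error estimate in [1] is $\epsilon$ times the initial period, which becomes $O(1)$ at the excluded layer. The loop in [1] is drawn in the $(y,\dot y)$ plane and differs from $L$ by an $O(\epsilon)$ shear. This difference matters, since it is for $L$ that the exact bound (8) holds.

## 4 Curves of phase points that extend to infinity

In this section $a$ is any smooth positive function on $[t_0,t_0+\delta]$. Consider real solutions $x(t,\lambda)$, for $\lambda$ near $0$, whose position and velocity at $t_0+\delta$ are analytic in $\lambda$. We say that the family has a *regular end at $t_0$* if:

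1. $x(\cdot,0)$ exists on $(t_0,t_0+\delta]$ and blows up as $t\downarrow t_0$;
2. $\partial_\lambda x(t,0)$ does not tend to zero as $t\downarrow t_0$;
3. for small $\lambda>0$, the solution exists on $[t_0,t_0+\delta]$.

The *end* is the germ, as $\lambda\downarrow0$, of the unparametrized curve $(x,\dot x)(t_0,\lambda)$. We are free to decrease $\delta$, and we put $t_0=0$.

### 4.1 Transformation of the equation

We apply the Kummer–Liouville transformation

$$\varphi=a^{1/5},\qquad s=\int_0^t\varphi^2dt,\qquad\varphi x=6w+\tfrac12k .$$

Primes now denote $d/ds$, and $k$ and $\alpha$ are defined by

$$\varphi''+k\varphi=\varphi^{-3},\qquad k''+\tfrac12k^2=-48\alpha . \tag{11}$$

Then $X=\varphi x$ satisfies $X''+kX=X^2$, and we find

$$w''=6w^2+4\alpha(s),\qquad \dot x=6\varphi w'+\tfrac12\varphi k'-\varphi\varphi'x . \tag{12}$$

We again write $\delta$ for the length of the interval. Near $w=\infty$ we use Painlevé's coordinates

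$$w=u^{-2},\qquad w'=-2u^{-3}-2\alpha u-2\alpha'u^2-2u^3v . \tag{13}$$

Substitution gives

$$u'=1+u^4N,\qquad v'=-\frac{\alpha''}u-uNN_1, \tag{14}$$

where $N=\alpha+\alpha'u+u^2v$ and $N_1=\alpha+2\alpha'u+3u^2v$.

### 4.2 A truncated system

The mechanism is easiest to see if we drop the terms containing $N$. This subsection is only an illustration. For the truncated system, the solution with $u(0)=\zeta$ has

$$v(0)=v(\delta)+\int_0^\delta\frac{\alpha''(s)}{\zeta+s}\,ds .$$

The term $v(\delta)$ is an unknown function of $\zeta$, but it is real analytic at $0$. Continue from positive $\zeta$ through the upper half-plane to $\zeta=-\tau$. The unknown term stays real, and Stieltjes inversion gives $\operatorname{Im}v(0)=-\pi\alpha''(\tau)$. So the end determines $\alpha''$ near $0$.

For the full system, both the kernel and the domain of continuation depend on the unknown $\alpha$. The next two subsections deal with this.

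### 4.3 Passing the singularity in the full system

Let $\Pi=\{u\in\mathbb C:\operatorname{Im}u>-|\operatorname{Re}u|\}$, and define $\log u$ on $\Pi$ by $-\frac\pi4<\arg u<\frac{5\pi}4$. Put

$$c(s,u)=\alpha''-\alpha'''u+\tfrac12\alpha^{(4)}u^2,\qquad V=v+c\log u,\qquad\ell=u^2\log u .$$

Since $c_s+c_u=\frac12\alpha^{(5)}u^2$, system (14) becomes

$$\begin{aligned}u'&=1+u^4N,\\ V'&=-\alpha'''+\tfrac12\alpha^{(4)}u+cu^3N+\bigl(\tfrac12\alpha^{(5)}+c_uu^2N\bigr)\ell-uNN_1 .\end{aligned} \tag{15}$$

Here $u^2v=u^2V-c\ell$. The right-hand sides are therefore polynomials in $u$, $\ell$ and $u^2V$, with smooth real coefficients depending on $s$.

We extend $\alpha$ smoothly to negative $s$. We extend $\ell$ to $\mathbb C$ as $u^2(\log|u|+i\psi(u/|u|))$, where $\psi$ is a smooth real function on the circle that equals the argument on $\Pi$. The extension is $C^1$ in the real sense, and it vanishes at $0$ together with its differential. Thus (15) has a $C^1$ local flow on $\mathbb C^2$. For $u\in\Pi$ the system is holomorphic and equivalent to (14).

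Consider first the solution with $\lambda=0$. Integrating (12) with $w$ as independent variable gives $w'^2=4w^3+O(w)$ as $s\downarrow0$. With $u=w^{-1/2}>0$ this says $u'=1+O(u^4)$. So $N$, $u^2v$ and $u^2V$ are bounded, and by (15) so is $V'$. The solution therefore continues through $s=0$ as a solution of (15), with $u(0)=0$ and $u'(0)=1$.

After decreasing $\delta$, this solution exists on $[-\delta,\delta]$ and satisfies

$$|u'-1|<\tfrac12,\qquad\text{so that}\qquad|\arg u'|<\tfrac\pi6 . \tag{16}$$

The data at $s=\delta$ extend holomorphically in $\lambda$. For small complex $\lambda$ the solutions also exist on $[-\delta,\delta]$ and satisfy (16).

Put $\zeta=u(0,\lambda)$. At $\lambda=0$ the variational equation on $[0,\delta]$ is complex linear, with real continuous coefficients. So the differential of $\zeta$ is multiplication by a real number $u_\lambda(0)$. We have

$$u_\lambda'=O(s^3)u_\lambda+u^6V_\lambda .$$

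If $u_\lambda(0)$ were zero, then $u_\lambda=O(s^7)$ and $w_\lambda=-2u^{-3}u_\lambda=O(s^4)$, contrary to condition 2. By condition 3, $\zeta$ is real and positive for small $\lambda>0$. Hence $u_\lambda(0)>0$, and $\zeta$ can replace $\lambda$ as a $C^1$ coordinate.

On the intersection of $\Pi$ with a small square centred at $0$, define

$$G(\zeta)=V(0,\lambda)-c(0,\zeta)\log\zeta .$$

This is a $C^1$ function with $G=O(|\log|\zeta||)$ and $|dG|\le C/|\zeta|$. *The end is the graph $v=G(u)$, for small $u>0$.*

We next find where $G$ is holomorphic. By (16), $\operatorname{Re}u$ has exactly one zero $\sigma$ in $(-\delta,\delta)$. Let $m=\operatorname{Im}u(\sigma)$. Both $\sigma$ and $m$ are $C^1$ functions of $\zeta$, and $m=\operatorname{Im}\zeta+o(|\zeta|)$ because $u'(0)=1$ at $\lambda=0$. In a small enough square, $\{m=0\}$ is therefore a $C^1$ graph

$$\operatorname{Im}\zeta=\gamma(\operatorname{Re}\zeta),\qquad\gamma(0)=\gamma'(0)=0,\qquad|\gamma'|\le\tfrac12,$$

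and $m>0$ above it.

If $m>0$, then (16) gives $\operatorname{Im}u\ge m-|\operatorname{Re}u|/\sqrt3$, so the trajectory stays in $\Pi$. If $|\arg\zeta|<\frac\pi6$, it stays in that sector for $0\le s\le\delta$. In either case the solution depends holomorphically on $\lambda$. Hence *$G$ is holomorphic above the graph of $\gamma$ and in the sector $|\arg\zeta|<\frac\pi6$.*

Finally, take $\lambda$ real and negative, so that $\operatorname{Re}\zeta<0$. Followed backward from $\delta$, the solution is real until $u$ vanishes at the time $\sigma>0$. Thus $m=0$ and $V(\sigma)$ is real. By continuity $\sigma$ takes every small positive value $\tau$, and for each $\tau$ we choose such a solution. With $r=\tau-s$, it satisfies

$$u=-r+O(r^5),\qquad v=O(1+|\log r|)\qquad(0\le s<\tau), \tag{17}$$

uniformly in $\tau$. On this interval $u\in\Pi$, so (14) holds. The point $\zeta_\tau=u(0)$ lies on the graph of $\gamma$, and $v(0)=G(\zeta_\tau)$. Since $\arg u\to\pi$ as $s\uparrow\tau$, and $V(\tau)$ is real,

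$$\lim_{s\uparrow\tau}\operatorname{Im}v(s)=-\pi\alpha''(\tau). \tag{18}$$

### 4.4 Comparison of two equations

Suppose now that $a$ and $\tilde a$ have regular ends at $0$ which coincide. A tilde marks quantities belonging to $\tilde a$, and $\Delta f=f-\tilde f$.

By (12) and (13), the end has the equation

$$\dot x=-12\varphi\bigl(w^{3/2}+\alpha w^{-1/2}+\alpha'w^{-1}\bigr)+\tfrac12\varphi k'-\varphi\varphi'x+O(x^{-3/2}\log x),$$

where $w=\frac16(\varphi x-\frac12k)$ and all coefficients are taken at $s=0$. The coefficients of $x^{3/2},x,x^{1/2},1,x^{-1/2},x^{-1}$ determine in turn

$$\varphi(0),\quad\varphi'(0),\quad k(0),\quad k'(0),\quad\alpha(0),\quad\alpha'(0). \tag{19}$$

These six numbers are thus the same for both equations. So is the change of variables at $s=0$, and hence $G=\tilde G$ on the positive axis.

The part of a small square lying above both graphs $\gamma$ and $\tilde\gamma$ is connected, and it meets the sector $|\arg\zeta|<\frac\pi6$. By the identity theorem and continuity, $G=\tilde G$ at all nonzero points on or above both graphs.

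Fix a small $\tau>0$ and take the solutions (17) of the two equations. We have $|\Delta\zeta_\tau|=O(\tau^5)$. Because both graphs have slope at most $\frac12$, the point $\zeta^*=\zeta_\tau+2i|\Delta\zeta_\tau|$ lies on or above both of them. The points $\zeta_\tau,\tilde\zeta_\tau,\zeta^*$ lie in the disc $|\zeta+\tau|<\frac12\tau$, on which $G$ and $\tilde G$ have Lipschitz constant $C/\tau$. Since $G(\zeta^*)=\tilde G(\zeta^*)$, we get

$$|\Delta v(0)|=|G(\zeta_\tau)-\tilde G(\tilde\zeta_\tau)|\le\frac C\tau|\Delta u(0)| . \tag{20}$$

Here and below, constants may depend on the two families but not on $\tau$. Put

$$M(\tau)=\max_{[0,\tau]}|\Delta\alpha''|,\qquad Q=M(\tau)+\sup_{0\le s<\tau}\frac{|\Delta u|}{r^4}+\sup_{0\le s<\tau}r|\Delta v| .$$

By (17), $Q$ is finite. By (19), $|\Delta\alpha|$ and $|\Delta\alpha'|$ are at most $M(\tau)$ on $[0,\tau]$. Also

$$\Delta(u^2v)=(u+\tilde u)v\,\Delta u+\tilde u^2\Delta v=O(Q),$$

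so $\Delta N$ and $\Delta N_1$ are $O(Q)$.

The first equation of (14) now gives $\Delta u'=O(r^4Q)$. We integrate from $s=\tau$, where $\Delta u=0$, and then apply (20):

$$\Delta u=O(r^5Q),\qquad\Delta v(0)=O(\tau^4Q). \tag{21}$$

In the second equation of (14) we use

$$\frac1u=-\frac1r+O(r^3),\qquad\Delta\frac1u=O(r^3Q),\qquad\Delta(uNN_1)=O(rQ).$$

These give $\Delta v'=\Delta\alpha''/r+O(rQ)$, and therefore

$$\Delta v(s)=\int_0^s\frac{\Delta\alpha''(s_1)}{\tau-s_1}\,ds_1+O(\tau^2Q). \tag{22}$$

The integral is at most $M(\tau)\log(\tau/r)$ in absolute value, and $r\log(\tau/r)\le\tau$. So (21) and (22) imply $Q\le M(\tau)+C\tau Q$. For small $\tau$ we conclude that $Q\le2M(\tau)$.

The integral in (22) is real. Taking imaginary parts, letting $s\uparrow\tau$ and using (18), we arrive at

$$\pi|\Delta\alpha''(\tau)|\le C\tau^2M(\tau).$$

This holds for all small $\tau$. Maximizing over $\tau\le\tau_1$ gives $\pi M(\tau_1)\le C\tau_1^2M(\tau_1)$, so $M(\tau_1)=0$ for small $\tau_1$.

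By (19), $\alpha=\tilde\alpha$ on $[0,\tau_1]$. The differential equations (11), with the initial values (19), then give $k=\tilde k$ and $\varphi=\tilde\varphi$. Since $dt=\varphi^{-2}ds$ and $a=\varphi^5$, we have proved:

**Conclusion 2.** *If two equations (1) with smooth positive coefficients have regular ends at $t_0$ which coincide, then the coefficients agree on an interval to the right of $t_0$.*

Reversing time gives the corresponding statement to the left of $t_0$, for ends formed by forward blow-up.

## 5 Recovery of the asymmetric past

### 5.1 The level curves at a finite time

The function $H_0\circ\Phi_T^{-1}$ gives the initial energy of a phase point in terms of its state at time $T$. It is the exact counterpart of the adiabatic invariant of [1], and its level curves around the origin bound the sets $\Phi_T(L_h)$.

Let $a$ and $\tilde a$ satisfy (2), and suppose that their families of level curves coincide near the origin. The flow preserves area, so $\Phi_T(L_h)=\tilde\Phi_T(L_h)$ for small $h$. By continuity there is a largest $h_*\le\frac16$ such that this holds for all $h\le h_*$.

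Suppose that $h_*<\frac16$. The map $\Psi=\tilde\Phi_T^{-1}\circ\Phi_T$ is analytic on a connected neighbourhood of $L_{h_*}$, and $H_0\circ\Psi=H_0$ there by the identity theorem. For $h$ slightly above $h_*$, it maps $L_h$ into the component of $\{H_0\le h\}$ containing the origin, which is $L_h$. The same is true of $\Psi^{-1}$, contradicting the choice of $h_*$. Hence

$$\Phi_T(L)=\tilde\Phi_T(L). \tag{23}$$

From here on we use only (23). The boundary of $L$ is the part $|\lambda|\le1$ of the immersed analytic curve

$$\Gamma(\lambda)=\bigl(\tfrac12(3\lambda^2-1),\ \tfrac32\lambda(\lambda^2-1)\bigr).$$

For $\lambda>1$ the tangent $d\Gamma/d\lambda$ is a positive multiple of the unperturbed vector field.

Let $\lambda_+$ be the smallest $\lambda>1$ for which the solution starting at $\Gamma(\lambda)$ does not exist on $[0,T]$. There is such a value by (T) and (E). That solution blows up exactly at $T$, because earlier blow-up is an open condition. It has $\dot x>0$ on $[0,T)$, since at a first zero of $\dot x$ it would be trapped.

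For this solution put $\eta=\partial_\lambda x$ and $W=\dot\eta\dot x-\eta\ddot x$. Then

$$\eta(0)>0,\qquad W(0)=0,\qquad\dot W=-\dot a\,x^2\eta .$$

As long as $\eta>0$ we have $W\ge0$, so $\eta/\dot x$ is nondecreasing. Hence $\eta$ stays positive and tends to infinity with $\dot x$. With parameter $\lambda_+-\lambda$ and time reversed, the family has a regular end at $T$. The same holds for $\tilde a$.

The maps $\Phi_T$ and $\tilde\Phi_T$ preserve orientation. By (23), the curves $\Phi_T\circ\Gamma$ and $\tilde\Phi_T\circ\Gamma$ therefore share an arc, traversed in the same direction. Parametrize both by arc length from a point of this arc, in the direction of increasing $\lambda$. Both curves tend to infinity, so both parametrizations are defined and analytic on $[0,\infty)$. They agree near $0$, hence everywhere. The ends coincide, and Conclusion 2 gives $a=\tilde a$ on an interval to the left of $T$.

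Let $[T_*,T]$ be the largest such interval in $[0,T]$. The two flows agree on it, so (23) also holds at time $T_*$. If $T_*$ were positive, the same argument would extend the interval. We have reached the first main result:

**Conclusion 3.** *Let $a$ and $\tilde a$ satisfy (2), and let $T>0$. Suppose that $H_0\circ\Phi_T^{-1}$ and $H_0\circ\tilde\Phi_T^{-1}$ have the same level curves near the origin, or just that $\Phi_T(L)=\tilde\Phi_T(L)$. Then $a=\tilde a$ on $[0,T]$.*

We add three remarks.

- The data are a single picture of an ensemble that was stationary before the evolution began. The phase points need not be labelled.
- The value $a(T)$ may be arbitrarily small, and the evolution need not be slow.
- The effect is nonlinear. For a linear oscillator with varying frequency, the whole flow map contains only three parameters.

### 5.2 The limit of infinite time

Now let $\beta,\tilde\beta\le\frac13$, and suppose that the two critical curves share an arc. Let $t_0\ge0$ be the supremum of the times $t$ for which $a=\tilde a$ on $[0,t]$, and suppose that $t_0$ is finite.

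The critical solutions starting on the common arc are the same for both equations up to $t_0$. By (4), their positions at $t_0$ fill an interval. So $P_{t_0}=\tilde P_{t_0}$ on that interval, and by analyticity on their whole domain.

We check that the graph of $P_{t_0}$ forms a regular end as $\xi\to\infty$. Let $x(t;\xi)$ be the solution that is critical from $t_0$ and starts at position $\xi$. It increases with $\xi$ by (4). On compact subsets of $(t_0,\infty)$ it is bounded uniformly in $\xi$, by (E) applied in both directions of time. Put $t_1=t_0+1$. Then $x(t_1;\xi)$ increases to a finite limit $\xi_1$.

Consider the family with data $(\xi_1-\lambda,\ P_{t_1}(\xi_1-\lambda))$ at $t_1$. For small $\lambda>0$ it consists of the solutions $x(\cdot\,;\xi)$ with large $\xi$, which gives condition 3. By continuous dependence, the solution with $\lambda=0$ obeys the same upper bounds, so it exists on $(t_0,t_1]$, and it has $y\ge\frac23$ there. It blows up at $t_0$, for otherwise $\xi$ would stay bounded as $\lambda\downarrow0$. This is condition 1.

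Finally, $\eta=-\partial_\lambda x$ has $\eta(t_1)=1$ and $\dot\eta(t_1)<0$ by (4). It solves $\ddot\eta=q\eta$ with $q\ge\frac13$, so $\eta\ge1$ on $(t_0,t_1]$. This is condition 2.

Conclusion 2 now gives $a=\tilde a$ beyond $t_0$, a contradiction. So an arc of the critical curve determines $a$, and by (5) so does the stable region.

Suppose lastly that $a$ and $\tilde a$ are square integrable and that $E_\infty=\tilde E_\infty$ on a nonempty open subset of $L$. By analyticity they agree on the component of $S\cap\tilde S$ containing $L$. For $\frac23<\xi<1$, this component contains the segment

$$\{\xi\}\times\bigl[0,\min(P(\xi),\tilde P(\xi))\bigr).$$

If $P(\xi)\ne\tilde P(\xi)$, then at the top of the segment one final energy tends to infinity by (6), while the other stays finite. Hence $P=\tilde P$ on $(\frac23,1)$. This proves the second main result:

**Conclusion 4.** *Let $a$ and $\tilde a$ satisfy (2), with $\beta,\tilde\beta\le\frac13$. Each of the following implies $a=\tilde a$ on $[0,\infty)$:*

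- *the critical curves have an arc in common;*
- *the stable regions are equal;*
- *both functions are square integrable, and the final energies agree on a nonempty open subset of $L$.*

In the last case it is enough that $E_\infty$ and $\tilde E_\infty$ have the same Taylor series at the origin.

### 5.3 Arbitrary positive $a$

If the flow map itself is known, monotonicity is unnecessary. Let $a$ and $\tilde a$ be smooth and positive on $[0,T]$, and let $\Phi_T=\tilde\Phi_T$ near some point. The maps agree on the component $\Omega$ of their common domain that contains this point. By (E), $\Omega$ is not the whole plane. Choose an open disc in $\Omega$ whose boundary contains a point $z\in\partial\Omega$.

For at least one of the equations, the solution starting at $z$ does not exist on $[0,T]$. By openness it blows up exactly at $T$. The common flow map then tends to infinity at $z$, since a finite limit point would continue this solution to $T$. So the solution of the other equation also blows up exactly at $T$.

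Near $T$ the coefficient $2ax-1$ of the variational equation is positive, so this equation has a positive increasing solution there. The initial directions violating condition 2 thus lie on at most one line for each equation. Choose a straight line through $z$ that enters the disc and avoids these two directions. It produces a regular end at $T$ for both equations, and the ends coincide. Conclusion 2 and the continuation argument at the end of section 5.1 give:

**Conclusion 5.** *A smooth positive coefficient $a$ on $[0,T]$ is determined by the germ of $\Phi_T$ at any one point.*

In particular, the endpoint values and derivatives of the small solutions of $\ddot x+x=ax^2$ determine $a$. This is a one-dimensional counterpart of the boundary uniqueness theorems in [5, 6].

## 6 Concluding remarks

Conclusions 1 and 4 describe two sides of the same function. To leading order the final energy is $A(h_0)/2\pi$, whatever the history has been. The remainder is uniformly $O(\epsilon|\log\epsilon|)$ on $L$, and for square integrable $a$ it distinguishes any two histories.

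Our results concern exact data, and we have no stability estimate. The proofs use analytic continuation, so we expect recovery from noisy data to be badly conditioned.

At $t=\infty$ we used the final energy as a function of the initial state. We have not decided whether an unlabelled picture of the ensemble at $t=\infty$ determines $a$, apart from an initial interval on which $a$ is constant. The corresponding questions for the models with two degrees of freedom in [2, 3] also remain open.
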